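\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\ys}{y_{\mathrm s}}
\newcommand{\gs}{g_{\mathrm s}}
\newcommand{\rs}{r_{\mathrm s}}
\newcommand{\Ms}{M_{\mathrm s}}
\newcommand{\As}{A_{\mathrm s}}
\newcommand{\Bs}{B_{\mathrm s}}
\newcommand{\sx}{\mathsf x}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\diam}{diam}

\title{Distances in block-weighted planar quadrangulations, uniformly in the block weight}
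\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider random planar quadrangulations with $n$ faces and a weight $u$ per simple block. Bouttier, Guitter and Manet computed their limiting distance profile for each fixed $u$. We prove a local limit theorem that holds simultaneously for all $u\ge0$ and all distances, with exponential tails and an error of optimal order $n^{-1/6}$. It shows that the transition at $u=9/5$ consists of two windows, of widths $n^{-1/3}$ and $n^{-1/5}$, separated by a regime in which distances follow a gamma law. We then determine the scaling limit of the map for an arbitrary sequence of weights $u_n$. In particular, the Gromov--Hausdorff--Prokhorov limit is the Brownian sphere if and only if $9/5-u_n\gg n^{-1/5}(\log n)^{4/5}$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context and motivation}

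Cutting a planar quadrangulation along its cycles of length two produces simple quadrangulations, called \emph{blocks}, which are arranged along a tree. A weight $u$ per block sets up a competition between the geometry of this tree and that of the largest block. Fleurat and Salvy \cite{FS24} proved that the scaling limit is the Brownian sphere for fixed $u<9/5$, the $3/2$-stable tree for $u=9/5$, and the Brownian tree for fixed $u>9/5$. Stufler \cite{Stu20,Stu26} established a phase diagram for general maps with general block weights, and Duplantier and Guitter \cite{DG25,DG26} related the critical point to Liouville quantum duality. In all these results the weights do not vary with the size $n$ of the map.

Building on \cite{BG10}, Bouttier, Guitter and Manet \cite{BGM26} found an exact expression for the distance-dependent two-point function. Their main asymptotic result \cite[Proposition 4.1]{BGM26} is a local limit theorem for the distance between the root and a random edge, on the scale $n^{1/4}$, $n^{1/3}$ or $n^{1/2}$ according to the phase. It concerns a fixed $u$ and rescaled distances in a compact subset of $(0,\infty)$, and it has no error rate. The three limits do not match as $u\to9/5$, so it leaves open how one phase turns into the next.

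\bigskip

We remove these restrictions. Theorem~\ref{thm:main} states that, uniformly in $u\in[0,\infty)$, the distance behaves as a sum of two independent explicit variables. One comes from the tree of blocks and the other from the largest block. The approximation is local, covers all distances, and has a relative error $O(n^{-1/6})$ that cannot be improved. Theorem~\ref{thm:metric} then gives the scaling limit of the whole metric space for any sequence $u=u_n$. With $\ve=u-9/5$, the outcome is as follows.

\begin{center}\small
\begin{tabular}{llll}
weight & distances & profile & metric limit\\ \hline
$\ve\gg n^{-1/3}$ & $(n\min(\ve,1))^{1/2}$ & $xe^{-x^2/2}$ & Brownian tree\\
$|\ve|=O(n^{-1/3})$ & $n^{1/3}$ & $\propto xe^{\lambda x}\Ai(x+\lambda^2)$ & a tree $\mathbf T_\lambda$\\
$n^{-1/3}\ll-\ve\ll n^{-1/5}$ & $1/|\ve|$ & $xe^{-x}$ & none\\
$-\ve\asymp n^{-1/5}$ & $n^{1/5}$ & $xe^{-x}$ convolved with $\rho_{\rm sub}$ & none\\
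$-\ve\gg n^{-1/5}$ & $(n|\ve|)^{1/4}$ & $\rho_{\rm sub}$ & Brownian sphere
\end{tabular}
\end{center}

Here $\rho_{\rm sub}$ is the subcritical profile of \cite{BGM26}. Distances are thus not monotone in $u$. Their smallest order is $n^{1/5}$, below all three orders seen at fixed $u$. In the last line the convergence is in the Gromov--Prokhorov sense, and it holds in the Gromov--Hausdorff--Prokhorov sense exactly when $-\ve\gg n^{-1/5}(\log n)^{4/5}$.

\bigskip

We take from \cite{BGM26} the exact two-point function and the idea of integrating in two variables. Their analysis treats each phase separately and locates poles in the variable conjugate to the distance. We use one contour for all $u$, and we perform a Fourier inversion on a circle that stays clear of these poles.

Several other ideas have antecedents. Coalescing saddles, and the ``map-Airy'' function which normalizes our profile in the first window, come from Banderier, Flajolet, Schaeffer and Soria \cite{BFSS01}. Kortchemski and Marzouk \cite{KM21,KM24} showed that stable processes with a drift interpolate between condensation and Brownian behavior in other models. The block tree is due to Addario-Berry \cite{AB19}, and the comparison of a map with its largest block goes back to \cite{ABW17}. Limits of distance matrices in which every point sits at the end of its own leg are known for trees \cite{ET20,Jan20}.

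\subsection{Basic definitions and notations}

Quadrangulations are planar and rooted at a corner. We give the weight $g^nu^{j-1}$ to one with $n$ faces and $j$ blocks. Let $Q(g,u)=\sum_nQ_ng^n$ be the generating function, and $\P_{n,u}$ the resulting probability measure in size $n$.

The \emph{root distance} of an edge is the distance from the root vertex to its farther endpoint. As in \cite{BGM26}, $K_\ell(g,u)=\sum_nK_\ell^{(n)}g^n$ counts quadrangulations with a marked edge at root distance $\ell$, whose pair of endpoints differs from that of the root edge. We set
\[
\hat K=\sum_{\ell\ge1}K_\ell\,t^{\ell-1},\qquad K^{(n)}=\sum_{\ell\ge1}K^{(n)}_\ell,\qquad p^{(n)}_\ell=K_\ell^{(n)}/K^{(n)}.
\]

Our results involve the following functions of $u$:
\begin{align*}
&\ys=1, &&\gamma=\frac{9-5u}{4(3+u)}, &&b=\frac83\gamma &&(u\le9/5),\\
&\ys=3\Big(1-\sqrt{1-1/u}\Big), &&\gamma=\frac{3(1-\ys)}{4(3-\ys)}, &&b=0 &&(u\ge9/5).
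\end{align*}
We have $\gamma\asymp\min(1,|u-9/5|)$, and $\gamma\sim\frac{25}{96}|u-9/5|$ near $9/5$. For $u\ge9/5$ we have $u\ys=9/(6-\ys)$. Hence $u\ys\le9/5$ and $b+u\ys\asymp1$ for all $u$. We also set
\[
m=\frac{3-\ys}{2\ys}\sum_{j\ge3}\frac{\sinh^2\omega_{\rm s}}{\sinh^2(j\omega_{\rm s}/2)},\qquad 1+2\cosh\omega_{\rm s}=\frac3{\ys},
\]
which is read as $m=\sum_{j\ge3}4/j^2=(2\pi^2-15)/3$ for $u\le9/5$. One has $m\asymp1$. Finally, let
\[
\nu=\Big(\frac4{3n}\Big)^{1/3},\qquad
\lambda=\operatorname{sgn}\Big(u-\frac95\Big)\frac{4\gamma}{3\nu},\qquad
\sigma=\sigma_n=\begin{cases}n^{1/3}+(n\gamma)^{1/2}&(u\ge9/5),\\ \min(n^{1/3},1/\gamma)+(n\gamma)^{1/4}&(u<9/5).\end{cases}
\]
The letters $c,C$ denote positive constants that may change from line to line. These constants, and those implicit in $O$ and $\asymp$, never depend on $n$ or $u$.

\subsection{Outline of this paper}

Section~\ref{sec:discrete} recalls the exact two-point function and describes the block tree. Section~\ref{sec:enum} constructs the integration contour and estimates $Q_n$ uniformly in $u$. Section~\ref{sec:tpf} contains the local limit theorem (Theorem~\ref{thm:main}) and its five limiting forms (Corollary~\ref{cor:five}). Section~\ref{sec:metric} applies the same estimates to several marked edges and derives the metric limits (Theorem~\ref{thm:metric}). Section~\ref{sec:conc} compares the results with those for fixed $u$.

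\section{The discrete two-point function}\label{sec:discrete}

\subsection{The exact expression}

For a complex variable $y$, put
\[
M=1+\frac{uy(2-y)}3,\quad r=\frac3{3-y},\quad z=\frac{y(3-y)^2}{27},\quad g=\frac z{M^2},\quad E=1-\frac{uy(6-y)}9.
\]
Let $\sx=e^{-\omega}$ be the power series in $y$ solving $\sx=\frac y3(1+\sx+\sx^2)$, so that $1+2\cosh\omega=3/y$. Its coefficients are nonnegative and $\sx(1)=1$. Hence $|\sx|\le|y|$ for $|y|\le1$. Define
\[
P_j=\frac{(1-\sx^2)^2\sx^{j-2}}{(1-\sx^j)^2}=\frac{\sinh^2\omega}{\sinh^2(j\omega/2)},\qquad h_\ell=r^2(P_{\ell+1}-P_{\ell+2}),\qquad h=\sum_{\ell\ge1}h_\ell t^{\ell-1}.
\]

\begin{prop}[{\cite[Sections 2.2, 3.1 and 4.1]{BGM26}}]\label{prop:exact}
With $g=g(y)$ we have $Q(g,u)=Q(z,0)=y(2-y)/3$. Moreover, $S:=1-1/h$ is the series $\hat K$ of simple quadrangulations with weight $z$ per face, and
\begin{equation}\label{eq:K}
\hat K=\frac{M^2S}{1-uS}=\frac{M^2(h-1)}{u+(1-u)h}.
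\end{equation}
\end{prop}

Since $P_2=1$, setting $T=T(t,y)=\sum_{j\ge0}t^jP_{j+3}$ gives
\begin{equation}\label{eq:A}
h=r^2\big(1-(1-t)T\big),\qquad A:=1-uS=E+(1-t)\frac{uT}h.
\end{equation}
The series $S=z(1+t)+O(z^2)$ has nonnegative coefficients in $z$ and $t$. It converges for $|t|\le1$ and $0\le y\le1$, because the number $Q_k^{\rm sim}$ of simple quadrangulations with $k$ faces is $O(k^{-5/2}(27/4)^k)$ and $z(1)=4/27$. In this range $|S|\le1-r^{-2}\le5/9$. Thus
\begin{equation}\label{eq:pos}
|h|\ge\frac9{14},\qquad \Re A\ge E+uz(1-\Re t)\qquad(|t|\le1,\ 0\le y\le1).
\end{equation}

\subsection{The block tree}\label{ssec:tree}

A quadrangulation consists of a simple \emph{root block} in which each edge may be opened into a $2$-cycle and filled with another quadrangulation. The latter is rooted at the endpoint closer to the root vertex \cite[Section 2.1]{BGM26}. Iterating gives a plane tree.

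Each node $a$ of this tree carries a possibly empty quadrangulation $\cQ_a$, with $N(a)$ faces. If $N(a)>0$, the children of $a$ are the edges of the root block $B_a$ of $\cQ_a$. The node $a$ has $2N(a)$ strict descendants. The non-root nodes correspond to the edges of the whole map, with the same endpoints. Let $a^-$ be the endpoint of $a$ closer to the root vertex (the root vertex itself if $a$ is the root node). Let $\hgt(a)$ be the distance from the root vertex to $a^-$.

A $2$-cycle separates the map, and its two vertices are adjacent. Hence $\cQ_a$ and $B_a$ are isometrically embedded, and $d(a^-,e^-)=\hgt(e)-\hgt(a)$ when $e$ descends from $a$. If $e,e'$ descend from, or equal, distinct children $a,a'$ of a node $o$, then
\begin{equation}\label{eq:geom}
d(e^-,e'^-)=\hgt(e)-\hgt(a)+\hgt(e')-\hgt(a')+d_{B_o}(a^-,a'^-)+O(1).
\end{equation}

Weights are multiplicative over blocks. So, given $N(a)$ and everything outside $\cQ_a$, the map $\cQ_a$ has law $\P_{N(a),u}$. Given the tree, the blocks are independent and uniform.

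With a weight $u$ for every block, including the root block, block trees are counted by $M=1+uQ$. Call \emph{context} a block tree with a marked leaf $a$, and give it the extra weight $t^{\hgt(a)}$. A context is a sequence of blocks, each with one marked edge and with arbitrary trees on its other edges. One such block is counted by $u(S+Q)/M$, where the term $Q$ accounts for marking the root edge. Contexts are therefore counted by
\begin{equation}\label{eq:Lambda}
\Lambda(t)=\frac1{1-u(S+Q)/M}=\frac MA.
\end{equation}

\section{Asymptotic enumeration}\label{sec:enum}

\subsection{Expansion at the saddle point}

The subscript ``s'' denotes evaluation at $y=\ys$. We write $y=\ys(1-v)$ and work in the sector
\[
\Sigma=\{v\neq0:\ |\arg v|\le\pi/3,\ |v|\le\ve_0\},
\]
where $\ve_0\le1/2$ is a small absolute constant. In $\Sigma$ we have $|y|\le\ys(1-|v|/4)$ and $|1-y|\asymp1-\ys+|v|$.

Let $\As=\Ms/2$. It equals $(3+u)/6$ for $u\le9/5$ and $2(3-\ys)/(6-\ys)$ for $u\ge9/5$. In both cases, expanding $E$ gives
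\begin{equation}\label{eq:E}
E=\As b+\As\Big(1-\frac b2\Big)v+O(v^2)=\As(b+v)(1+O(v)).
\end{equation}
From
\begin{equation}\label{eq:logder}
\frac{yg'(y)}{g(y)}=\frac{3(1-y)E}{(3-y)M}
\end{equation}
we then obtain, again in both cases,
\begin{equation}\label{eq:gexp}
\frac{\ys g'}g=\Big(2\gamma v+\frac34v^2\Big)(1+O(v)),\qquad
\log\frac{\gs}g=\gamma v^2+\frac{v^3}4+O(\gamma|v|^3+|v|^4).
\end{equation}
Both roots of $E$ have modulus at least $\ys$, and $E(0)=1$. Hence $|E|\ge(1-|y|/\ys)^2$ for $|y|\le\ys$.

Put $\Phi(v)=n(\gamma v^2+v^3/4)$. The natural sizes of $v$, of $E$ and of $|1-y|^{1/2}$ are respectively
\[
\eta=(n\gamma+n^{2/3})^{-1/2},\qquad\alpha=b+\eta,\qquad\delta=(1-\ys+\eta)^{1/2}.
\]
Distinguishing the sign of $u-9/5$ and whether $n\gamma^3\le1$, one checks that
\begin{equation}\label{eq:scales}
\frac1\sigma\asymp\min(\alpha,\delta),\qquad n\eta\alpha\delta^2\asymp1,\qquad\frac\eta\delta\le n^{-1/6},\qquad cn^{1/5}\le\sigma\le Cn^{1/2}.
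\end{equation}

\subsection{The integration contour}

The next lemma is a variant of \cite[Lemma 3.6]{BGM26}, which treats the radius $\ys$.

\begin{lem}\label{lem:circle}
For $0<R<\ys$, the function $\vartheta\mapsto|g(Re^{i\vartheta})|$ is nondecreasing on $[0,\pi]$.
\end{lem}

\begin{proof}
Up to a constant, $1/|g|$ equals $|M|^2/|3-y|^2$. As a function of $\cos\vartheta$, this is a concave polynomial divided by a positive affine function. Its superlevel sets are therefore intervals, and it suffices to show that its derivative at $\cos\vartheta=1$ is positive. That derivative has the sign of $-(yg'/g)'$ at $y=R$. On $(0,\ys)$, the functions $(1-y)/(3-y)$, $E$ and $1/M$ are positive and nonincreasing, and the first has a negative derivative. We conclude by \eqref{eq:logder}.
\end{proof}

Let $\mathcal V=1+e^{\pm i\pi/3}\R_+$, oriented upwards. For large $n$, let $\cW$ be the set of points $v=\eta w$ with $w\in\mathcal V$ and $|v|\le\ve_0$. In the $y$-plane, its two ends lie on a circle of radius $R\le(1-c)\ys$. We join them by the long arc of this circle, called the \emph{tail arc}. The resulting contour winds once around $0$. The region $\mathcal D$ that it encloses lies in the union of the disk $|y|\le R$ and the image of $\Sigma$.

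\begin{lem}\label{lem:transfer}
If $\ve_0$ is small enough, then on $\cW$
\begin{equation}\label{eq:gauss}
|e^{\Phi}|\le Ce^{-c|w|^2},\qquad(\gs/g)^n=e^\Phi+O(\eta e^{-c|w|^2}).
\end{equation}
If $F(y)$ is analytic on $\mathcal D$, then its coefficients as a series in $g$ satisfy
\begin{align}
\gs^n[g^n]F&=\frac{\ys}{2i\pi n}\int_{\cW}F'(y)\Big(\frac{\gs}g\Big)^ndv+O\big(e^{-cn}\ys\sup|F'|\big)\label{eq:tr1}\\
&=\frac1{2i\pi}\int_{\cW}F(y)\frac{\ys g'}g\Big(\frac{\gs}g\Big)^ndv+O\big(e^{-cn}\sup|F|\big),\label{eq:tr2}
\end{align}
where the suprema are over the tail arc.
\end{lem}

\begin{proof}
We have $n\gamma\eta^2+(n\eta^3)^{2/3}=1$, and $\Re w^j\le C-c|w|^j$ on $\mathcal V$ for $j=2,3$. Thus $\Re\Phi\le C-cn(\gamma|v|^2+|v|^3)\le C-c|w|^2$. By \eqref{eq:gexp}, $n\log(\gs/g)-\Phi$ is $O(|v|)\cdot n(\gamma|v|^2+|v|^3)$. For small $\ve_0$ this gives \eqref{eq:gauss}, and also $|\gs/g|\le1-c$ at the ends of $\cW$. By Lemma~\ref{lem:circle}, the last bound holds on the whole tail arc.

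Cauchy's formula in the variable $y$ reads
\[
[g^n]F=-\frac1{2i\pi n}\oint F\,(g^{-n})'\,dy=\frac1{2i\pi n}\oint F'g^{-n}\,dy.
\]
The only pole of $1/g$ in $\mathcal D$ is $0$, so we may use our contour.
\end{proof}

On $\cW$, we write $O^*(\cdot)$ for a bound that holds up to a factor $C|w|^C$. Such factors disappear upon integration, by \eqref{eq:gauss}. For the same reason, the explicit integrands below may be integrated over the whole of $\eta\mathcal V$, at the cost of an error smaller than any power of $n$.

\subsection{Uniform asymptotics}

The Airy equation shows that $F(\xi)=e^{\lambda\xi}\Ai(\xi+\lambda^2)$ satisfies $F''-2\lambda F'=\xi F$. Hence
\begin{equation}\label{eq:flambda}
f_\lambda(\xi)=\frac{\xi e^{\lambda\xi}\Ai(\xi+\lambda^2)}{Z_\lambda},\qquad Z_\lambda=\lambda\Ai(\lambda^2)-\Ai'(\lambda^2),
\end{equation}
is a probability density on $\R_+$. Let $\xi_\lambda$ have this density, and let $f_X$ be the density of $X=(m/\nu)\xi_\lambda$.

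The substitution $v=\nu(s-|\lambda|)$ gives
\begin{equation}\label{eq:subst}
\Phi=\frac{s^3}3-\lambda^2s+\frac23|\lambda|^3,\qquad b+v=\nu(s-\lambda).
\end{equation}
Set $a_v(x)=m^{-2}xe^{-(b+v)x/m}$ and $Z=\nu^{-1}e^{2|\lambda|^3/3}Z_\lambda$. The integral representation of $\Ai$ yields
\begin{equation}\label{eq:airy}
\frac1{2i\pi}\int_{\eta\mathcal V}e^\Phi a_v(x)\,dv=Zf_X(x),\qquad\frac1{2i\pi}\int_{\eta\mathcal V}\frac{e^\Phi\,dv}{(b+v)^2}=Z.
\end{equation}
By the asymptotic expansions of $\Ai$ and $\Ai'$, the positive function $e^{2|\lambda|^3/3}Z_\lambda$ is equivalent to $\sqrt{\lambda/\pi}$ at $+\infty$ and to $|\lambda|^{-5/2}/(8\sqrt\pi)$ at $-\infty$. Therefore
\begin{equation}\label{eq:Z}
Z\asymp\eta\alpha^{-2},\qquad f_X(x)\le C\alpha e^{-c\alpha x}.
\end{equation}

\begin{prop}\label{prop:Qn}
Let $\cN=\frac89\ys(3-\ys)\gs^{-n}Z/n$. Uniformly in $u\ge0$, we have $2nQ_n=\cN(1+O(\eta))$.
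\end{prop}

\begin{proof}
Apply \eqref{eq:tr1} to $F=g\partial_gQ=2y(3-y)M/(9E)$. On the tail arc $F'=O(1)$. The polynomial $F'E^2$ equals $\frac49(3-\ys)\As^2+O(v)$. By \eqref{eq:E}, we get $F'=\frac49(3-\ys)(b+v)^{-2}(1+O(v))$ on $\cW$. We conclude by \eqref{eq:gauss}, \eqref{eq:airy} and \eqref{eq:Z}.
\end{proof}

\section{Asymptotic analysis of the two-point function}\label{sec:tpf}

Let $\beta$ have the two-point law of large uniform quadrangulations \cite{BDG03}. Its density is the function $\rho_{\rm sub}$ of \cite[Section 4.5]{BGM26}, and
\begin{equation}\label{eq:beta}
\P(\beta>x)=-\frac6{\sqrt\pi}\int_\R\frac{s^2e^{-s^2}}{\sinh^2\big(x\sqrt{-3is/2}\big)}\,ds\qquad(x>0).
\end{equation}
Take $\beta$ independent of $\xi_\lambda$, and let $\rho_{n,u}$ be the density of $X+Y$, where
\[
X=m\Big(\frac{3n}4\Big)^{1/3}\xi_\lambda,\qquad Y=\mathbf 1_{u<9/5}\,(4n\gamma)^{1/4}\beta.
\]

\begin{thm}\label{thm:main}
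There are absolute constants $c,C>0$ such that, for all $n\ge1$, $u\ge0$ and $x>0$,
\begin{equation}\label{eq:main}
\big|p^{(n)}_{\lceil x\rceil}-\rho_{n,u}(x)\big|\le\frac{C}{n^{1/6}}\,\frac{e^{-cx/\sigma}}\sigma,\qquad\rho_{n,u}(x)\le C\,\frac{e^{-cx/\sigma}}\sigma.
\end{equation}
The order $n^{-1/6}$ is optimal: at $u=9/5$,
\[
\liminf_{n\to\infty}\ n^{1/6}\sigma\sup_{x>0}\big|p^{(n)}_{\lceil x\rceil}-\rho_{n,u}(x)\big|>0.
\]
\end{thm}

\begin{cor}\label{cor:five}
Let $u=9/5+\ve_n\ge0$, let $\mathcal E_1,\mathcal E_2$ be standard exponential variables, independent of each other and of $\beta$, and put $a_0=12(2\pi^2-15)/25$. In each case below, $s_np^{(n)}_{\lceil s_nx\rceil}$ converges uniformly on $(0,\infty)$ to the stated density, and all moments converge.
\begin{enumerate}
\item If $n^{1/3}\ve_n\to+\infty$, take $s_n=m\sqrt{2n\gamma}$. The limit is $xe^{-x^2/2}$.
\item If $n^{1/3}\ve_n\to a\in\R$, take $s_n=(2\pi^2-15)6^{-2/3}n^{1/3}$. The limit is $f_\lambda$ with $\lambda=\frac{25}{96}(4/3)^{2/3}a$.
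\item If $n^{-1/3}\ll-\ve_n\ll n^{-1/5}$, take $s_n=a_0/|\ve_n|$. The limit is $xe^{-x}$.
\item If $-n^{1/5}\ve_n\to a\in(0,\infty)$, take $s_n=n^{1/5}$. The limit is the density of $\frac{a_0}a(\mathcal E_1+\mathcal E_2)+(25a/24)^{1/4}\beta$.
\item If $-n^{1/5}\ve_n\to+\infty$, take $s_n=(4n\gamma)^{1/4}$. The limit is $\rho_{\rm sub}$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply dominated convergence in \eqref{eq:airy}. If $\lambda\to+\infty$, the density of $X/(m\sqrt{2n\gamma})$ converges uniformly to $xe^{-x^2/2}$. If $\lambda\to-\infty$, that of $bX/m$ converges uniformly to $xe^{-x}$, and $m/b\sim a_0/|\ve_n|$ when $\ve_n\to0$. The ratio $Y/X$ is of order $(n\gamma^5)^{1/4}$ when $\lambda\to-\infty$, and tends to $0$ in the first two cases. Uniform convergence to a uniformly continuous density is preserved by convolution with a weakly convergent sequence of laws. Since $s_n\asymp\sigma$, it remains to apply \eqref{eq:main}.
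\end{proof}

The rest of this section proves Theorem~\ref{thm:main}. We show that $\partial_y\hat K$ is approximately a product of two factors. One is the square of a simple pole, and gives $X$. The other is $\partial_yh$, and gives $Y$.

\subsection{Analytic preliminaries}

Introduce the even functions
\[
F_0(L)=\frac{L^2}{\sinh^2(L/2)},\qquad G(L)=-\frac{3F_0'(L)}{2L}=1-\frac{L^2}{10}+\cdots.
\]
Each of them, and each of their derivatives, is $O(e^{-c|L|})$ for $|\arg L|\le\pi/4$. Set
\[
G_v(x)=G(x\sqrt{3v}),\qquad q_v=-G_v'.
\]
Let $\delta_y=|1-y|^{1/2}$. On $\cW$ we have $c\delta\le\delta_y=O^*(\delta)$. Finally, put
\[
\kappa(x)=\frac{3}{2\rs^3}\,\partial_yh_{\lfloor x\rfloor+1}\quad(x\ge0),\qquad\hat\kappa(t)=\sum_{j\ge0}\kappa(j)t^j=\frac3{2\rs^3}\,\partial_yh.
\]
As $h=r^2$ at $t=1$, we have $\int_0^\infty\kappa=\hat\kappa(1)=1+O(v)$.

\begin{lem}\label{lem:P}
Let $v\in\Sigma$ and $|t|\le e^{c_0\delta_y}$, with $c_0$ small enough. Then, for $j\ge3$ and $x\ge0$,
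\begin{gather}
|P_j|\le C\ys j^{-2}e^{-c\delta_yj},\qquad|\partial_yP_j|\le Ce^{-c\delta_yj},\label{eq:Pbound}\\
|\kappa(x)|\le C\delta_ye^{-c\delta_yx},\qquad|\hat\kappa(t)|\le\frac{C\delta_y^2}{(\delta_y+|1-t|)^2}.\label{eq:kbound}
\end{gather}
If $u\le9/5$, then $\kappa(x)=q_v(x)+O(\delta_y^2e^{-c\delta_yx})$.
\end{lem}

\begin{proof}
If $\delta_y$ is bounded below, then $|\sx|\le|y|\le1-c$, and the bounds follow from the formula for $P_j$ in terms of $\sx$.

Suppose now that $\delta_y$ is small, which is the case for $u\le9/5$. Then $\omega^2=3(1-y)+O((1-y)^2)$ is analytic in $y$, and $|\arg\omega|\le\pi/4$. Since $r\sinh\omega=\sinh\omega+\frac12\tanh\omega=\frac32\omega+O(\omega^5)$, we have
\[
r^2P_j=\varphi(y)\,j^{-2}F_0(j\omega),\qquad\varphi(y)=\tfrac94+O((1-y)^2),
\]
with $\varphi$ analytic. The derivative of $j^{-2}F_0(j\omega)$ with respect to $\omega^2$ is $-G(j\omega)/3$. Therefore
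\[
\partial_y(r^2P_j)=\tfrac94\chi\,G(j\omega)+O(\delta_y^2j^{-2}e^{-c\delta_yj}),
\]
where $\chi=1+O(\delta_y^2)$ does not depend on $j$. This gives \eqref{eq:Pbound}. It also gives
\[
\partial_yh_{j+1}=\tfrac94\chi\,\Delta_j+O\big(\delta_y^2(j+1)^{-2}e^{-c\delta_yj}\big),\qquad\Delta_j=G((j+2)\omega)-G((j+3)\omega).
\]
Taylor's formula yields both assertions on $\kappa(x)$, and hence $\hat\kappa=O(1)$.

As $G$ is even, $\Delta_0$ and $\Delta_1$ are $O(\delta_y^2)$. The second differences of $\Delta_j$ are $O(\delta_y^3e^{-c\delta_yj})$. Thus $(1-t)^2\sum_j\Delta_jt^j=O(\delta_y^2)$. The remainder terms contribute $O(\delta_y^2)$ to $\hat\kappa$, which completes \eqref{eq:kbound}.
\end{proof}

\begin{lem}\label{lem:A}
Let $\ve_0,c_0$ be small enough. For $v\in\Sigma$ and $|t|\le\exp(c_0\min(b+|v|,\delta_y))$,
\[
|h|\asymp1,\qquad S=O(\ys),\qquad|A|\ge c(b+|v|+|1-t|).
\]
If moreover $t=e^\zeta$ with $\Re\zeta\ge-1$ and $|\Im\zeta|\le\pi$, then
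\begin{equation}\label{eq:Aapprox}
A=\As(b+v-m\zeta)\Big(1+O\Big(\frac{|v|}{\delta_y}+|\zeta|\log\frac{10}{|\zeta|}\Big)\Big).
\end{equation}
The bound $|b+v-m\zeta|\ge c(b+|v|+|\zeta|)$ holds whenever $\Re\zeta\le c_0(b+|v|)$.
\end{lem}

\begin{proof}
By \eqref{eq:Pbound}, $T=O(\ys)$. For $|t'|\le1$ we also have
\begin{equation}\label{eq:Tcont}
|T(t,y)-T(t',\ys)|\le C\ys\Big(|t-t'|\log\frac{10}{|t-t'|}+\frac{|v|}{\delta_y}\Big).
\end{equation}
Indeed, changing $t$ to $t'$ costs at most $C\ys\sum_jj^{-2}\min(1,j|t-t'|)$. Changing $y$ to $\ys$ then costs at most $C\ys|v|\int_0^1(1-\ys+s|v|)^{-1/2}ds$.

Note that $|v|/\delta_y\le C\ve_0^{1/2}$. Let $t'$ be the point of the closed unit disk nearest to $t$. By \eqref{eq:Tcont}, the quantity $|h(t,y)-h(t',\ys)|/\ys$ is as small as we wish when $\ve_0,c_0$ are small. With \eqref{eq:pos}, this gives $|h|\asymp1$. It follows that $S=O(\ys)$, and that $A(t,y)-A(t',\ys)$ is as small as we wish.

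Let $\Bs=uT(1,\ys)/\rs^2\asymp u\ys$. The definition of $m$ gives $\Bs=\As m(1-b/2)$. By \eqref{eq:A} and \eqref{eq:Tcont},
\begin{equation}\label{eq:Alin}
A=E+\Bs(1-t)+O\Big(u\ys|1-t|\Big(\frac{|v|}{\delta_y}+|1-t|\log\frac{10}{|1-t|}\Big)\Big).
\end{equation}
By \eqref{eq:E}, $\Re E\asymp|E|\asymp b+|v|$. Also $\Re(1-t)\ge-2c_0(b+|v|)$. Hence the real part of $E+\Bs(1-t)$ is at least $c(b+|v|)$. Its modulus is also at least $\Bs|1-t|-C(b+|v|)$. Together these give
\[
|E+\Bs(1-t)|\ge c(b+|v|+u\ys|1-t|)\ge c(b+|v|+|1-t|).
\]
The same argument applies to $b+v-m\zeta$.

For $|1-t|\le\ve_1$ with $\ve_1$ small, the error in \eqref{eq:Alin} is at most half of the main term. For $|1-t|\ge\ve_1$, inequality \eqref{eq:pos} gives $\Re A(t',\ys)\ge c\ve_1^2$, and we choose $\ve_0,c_0$ small in terms of $\ve_1$. This proves the lower bound on $|A|$.

Finally, \eqref{eq:Aapprox} follows from \eqref{eq:Alin} and \eqref{eq:E}, because $b|v-m\zeta|=O(|v|+|\zeta|)\cdot|b+v-m\zeta|$.
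\end{proof}

\begin{lem}\label{lem:far}
The function $y\mapsto K_\ell(g(y),u)$ is analytic for $|y|<\ys$. On the tail arc, $|\partial_yK_\ell|\le C^\ell$.
\end{lem}

\begin{proof}
We have $h_1-1=s-s^3/(1-s)^2$ with $s=y/3$. For $u\le9/5$ and $|y|\le1$ this gives $|u-1||h_1-1|\le5/12$. For $u\ge9/5$, put $s_0=\ys/3\le1/3$, so that $u-1=(1-s_0)^2/(s_0(2-s_0))$. For $|y|\le\ys$ we get
\[
|u-1||h_1-1|\le\frac{(1-s_0)^2+s_0^2}{2-s_0}\le\frac12.
\]
In both cases, the denominator $u+(1-u)h$ in \eqref{eq:K} has modulus at least $1/2$ at $t=0$. This proves analyticity.

For $|y|\le(1-c)\ys$, all the coefficients of $h-1$ are $O(\ys)$. Hence $\hat K=O(\ys)$ on a fixed disk around $t=0$. Cauchy's estimates in $t$ and $y$ give the bound.
\end{proof}

\subsection{The key estimate}

We write $*$ for convolution on $\R_+$, and
\[
\cR(x)=n^{-1/6}\alpha^{-2}\sigma^{-1}e^{-cx/\sigma}.
\]
On $\cW$ we have $|a_v(x)|\le C\alpha^{-1}e^{-c\alpha x}$ and $|a_v'(x)|\le Ce^{-c\alpha x}$. Since $\max(\alpha,\delta)\asymp\alpha\delta\sigma$, we also have
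\begin{equation}\label{eq:conv}
\int_0^xe^{-c\alpha s}e^{-c\delta(x-s)}ds\le\frac C{\alpha\delta\sigma}e^{-c'x/\sigma}.
\end{equation}

\begin{lem}\label{lem:key}
For $v\in\cW$, $x>0$ and $\ell=\lceil x\rceil$,
\[
\partial_yK_\ell=\frac8{3\rs}(\kappa*a_v)(x)+O^*(\cR(x)).
\]
\end{lem}

\begin{proof}
Let $\zeta=c_1/\sigma+i\theta$. For $c_1$ small, Lemmas~\ref{lem:P} and~\ref{lem:A} apply on the whole disk $|t|\le e^{c_1/\sigma}$. Hence
\[
\partial_yK_\ell=\frac1{2\pi}\int_{-\pi}^\pi e^{-\zeta(\ell-1)}\partial_y\hat K(e^\zeta)\,d\theta,\qquad
\partial_y\hat K=\frac{M^2\,\partial_yh}{h^2A^2}+\frac{2MM'S}A.
\]
Here $M'=\frac23u(1-y)$, $M=2\As(1+O(v))$ and $h=\rs^2(1+O(|v|+|\zeta|))$. The two lemmas give
\[
\partial_y\hat K=\frac8{3\rs}\frac{\hat\kappa(e^\zeta)}{(b+v-m\zeta)^2}
+O^*\left(\frac{\delta^2\,(\eta/\delta+|\zeta|\log n)}{(\alpha+|\zeta|)^2(\delta+|\zeta|)^2}+\frac{\delta^2}{\alpha+|\zeta|}\right).
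\]
By \eqref{eq:scales},
\[
\frac{\delta^2}{(\alpha+|\zeta|)^2(\delta+|\zeta|)^2}\le\frac C{\alpha^2\sigma^2(\sigma^{-1}+|\zeta|)^2},\qquad\delta^2\le\frac C{\alpha^2\sigma^2}.
\]
The error therefore contributes
\[
O^*\Big(\alpha^{-2}\sigma^{-1}\Big(\frac\eta\delta+\frac{\log^2n}\sigma\Big)e^{-c_1x/\sigma}\Big)=O^*(\cR(x)).
\]

On the other hand, Laplace inversion gives
\[
(\kappa*a_v)(x)=\frac1{2\pi}\int_\R e^{-\zeta x}\,\frac{e^\zeta-1}\zeta\,\frac{\hat\kappa(e^\zeta)}{(b+v-m\zeta)^2}\,d\theta.
\]
For $|\theta|\le\pi$ we have $e^{-\zeta x}(e^\zeta-1)/\zeta=e^{-\zeta(\ell-1)}(1+O(\zeta))$, which produces an error of the kind just bounded. For $|\theta|>\pi$, the factor $|(e^\zeta-1)\hat\kappa(e^\zeta)|$ is periodic, with integral $O^*(\delta^2\log n)$ over a period. The other factors are $O(|\theta|^{-3}e^{-c_1x/\sigma})$. This part is also $O^*(\cR(x))$.
\end{proof}

\subsection{The saddle-point integral}

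We first rewrite \eqref{eq:beta}. Set $w=-is$, move the contour to $\mathcal V$ and integrate by parts, using
\[
G(x\sqrt{6w})=-\partial_w\Big(3w\big/\sinh^2\big(x\sqrt{3w/2}\big)\Big).
\]
This gives $\P(\beta>x)=\frac1{i\sqrt\pi}\int_{\mathcal V}e^{w^2}G(x\sqrt{6w})\,dw$. For $u<9/5$, the tail $\bar F_Y$ and the density $f_Y$ of $Y$ therefore satisfy
\begin{equation}\label{eq:Y}
\int_{\eta\mathcal V}e^{n\gamma v^2}\big(q_v-f_Y\big)\,dv=0,\qquad\bar F_Y(x)\le Ce^{-c\delta x}.
\end{equation}
If $b>\eta$, then $u<9/5$ and $n\gamma^3\ge c$. In that case $\eta\asymp(n\gamma)^{-1/2}$, and we also have $f_Y(x)\le C\delta e^{-c\delta x}$. If $b\le\eta$, then $\alpha\asymp\eta\asymp1/\sigma$. In both cases, \eqref{eq:Z} and \eqref{eq:conv} give the second inequality of \eqref{eq:main}. The first inequality is then trivial for bounded $n$, so we take $n$ large.

\paragraph{Central approximation.}
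We claim that
\begin{equation}\label{eq:central}
\frac1{2i\pi}\int_{\cW}e^\Phi(\kappa*a_v)(x)\,dv=Z\rho_{n,u}(x)+O(\eta\cR(x)).
\end{equation}
By \eqref{eq:airy}, replacing $\kappa*a_v$ by $\E[a_v(x-Y)]$ gives the main term, where $a_v$ is extended by $0$ on $\R_-$. It remains to bound the effect of this replacement.

\emph{Case $b\le\eta$.} Put $\bar\kappa(x)=\int_x^\infty\kappa$. Since $a_v(0)=0$, integration by parts gives
\[
\kappa*a_v=\hat\kappa(1)\,a_v-\bar\kappa*a_v',\qquad\E[a_v(\cdot-Y)]=a_v-\bar F_Y*a_v'.
\]
By \eqref{eq:conv}, both convolutions are $O^*((\alpha\delta\sigma)^{-1}e^{-cx/\sigma})$. This is $O^*(\cR(x))$, because $\alpha/\delta\asymp\eta/\delta\le n^{-1/6}$. Also $\hat\kappa(1)=1+O^*(\eta)$, and \eqref{eq:central} follows.

\emph{Case $b>\eta$.} Now $\alpha\asymp b\asymp\gamma$ and $\delta=\eta^{1/2}$. By Lemma~\ref{lem:P} and \eqref{eq:conv}, replacing $\kappa$ by $q_v$ costs $O^*(\delta\alpha^{-2}\sigma^{-1}e^{-cx/\sigma})=O^*(\cR(x))$.

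Let $d_v=e^{nv^3/4}a_v-a_0$, where $a_0$ denotes $a_v$ at $v=0$. By the identity in \eqref{eq:Y} and an integration by parts in $x$,
\[
\int_{\eta\mathcal V}e^\Phi(q_v-f_Y)*a_v\,dv=\int_{\eta\mathcal V}e^{n\gamma v^2}(q_v-f_Y)*d_v\,dv=\int_{\eta\mathcal V}e^{n\gamma v^2}(\bar F_Y-G_v)*d_v'\,dv.
\]
We have $\Re(nv^3)\le C$ and $n\eta^3\le\eta/\gamma$, so $e^{nv^3/4}-1=O^*(\eta/\alpha)$. Also $a_v'-a_0'=O^*((\eta/\alpha)e^{-c\alpha x})$. Thus $d_v'=O^*((\eta/\alpha)e^{-c\alpha x})$. By \eqref{eq:conv}, the last convolution is
\[
O^*\big((\eta/\delta)\alpha^{-2}\sigma^{-1}e^{-cx/\sigma}\big)=O^*(\cR(x)).
\]
In this case $|e^{n\gamma v^2}|\le Ce^{-c|w|^2}$, which completes the proof of \eqref{eq:central}.

\paragraph{Tail bounds.}
Apply \eqref{eq:tr1} to $K_\ell$, with $\ell=\lceil x\rceil$. If $x\le c_2n$ with $c_2$ small, the tail arc contributes $O(\ys e^{-cn})$ by Lemma~\ref{lem:far}. On $\cW$ we use Lemma~\ref{lem:key}. Since $\kappa*a_v=O^*(\alpha^{-2}\sigma^{-1}e^{-cx/\sigma})$, we may replace $(\gs/g)^n$ by $e^\Phi$. Now \eqref{eq:central} and \eqref{eq:Z} give
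\begin{equation}\label{eq:unnorm}
K^{(n)}_{\lceil x\rceil}=\cN\Big(\rho_{n,u}(x)+O\big(n^{-1/6}\sigma^{-1}e^{-cx/\sigma}\big)\Big).
\end{equation}

Suppose next that $x>c_2n$. By Lemma~\ref{lem:far} and Pringsheim's theorem, the series $K_\ell$ converges on $[0,\gs)$. Evaluate it at $v=\eta$, and use Lemma~\ref{lem:A} with Cauchy's estimate. This gives
\[
K_\ell^{(n)}\le g^{-n}K_\ell\le C\gs^{-n}\ys\alpha^{-1}e^{-c_1x/\sigma}.
\]
As $x/\sigma\ge c\sqrt n$, powers of $n$ are absorbed by decreasing the constant in the exponent. So both $K_\ell^{(n)}/\cN$ and $\rho_{n,u}(x)$ are within the error term, and \eqref{eq:unnorm} holds for all $x$.

Integrating \eqref{eq:unnorm} over $x$ gives $K^{(n)}=\cN(1+O(n^{-1/6}))$. Dividing proves \eqref{eq:main}.

\subsection{Optimality of the error}

Let $u=9/5$. The function $\sinh^{-2}(L/2)-4/L^2$ has integral $-2$ over $\R_+$. A Riemann sum along the ray $\omega\R_+$ therefore gives $T(1,y)=m-2\omega+O(\omega^2)$. By \eqref{eq:K} and \eqref{eq:A}, at $t=1$,
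\[
\hat K=\frac{16}{9v}(1+O(v)),\qquad\partial_t\hat K=\frac{M^2T}{r^2E^2}=\frac{16}{9v^2}\big(m-2\sqrt{3v}+O(v)\big).
\]
We apply \eqref{eq:tr2} and Hankel's formula, in the form
\[
\frac1{2i\pi}\int_{\eta\mathcal V}v^{-a}\,\frac34v^2e^{nv^3/4}\,dv=\frac{(n/4)^{a/3}}{n\,\Gamma(a/3)}.
\]
The result is
\[
\sum_\ell\ell\,p_\ell^{(n)}=m\frac{\Gamma(1/3)}{\Gamma(2/3)}\Big(\frac n4\Big)^{1/3}-\frac{2\sqrt3\,\Gamma(1/3)}{\sqrt\pi}\Big(\frac n4\Big)^{1/6}+O(1).
\]
The first term equals $\E[X]$, since $\E[\xi_0]=-\Ai(0)/\Ai'(0)$. If the lower limit in Theorem~\ref{thm:main} were zero, then \eqref{eq:main} and dominated convergence would make this mean equal to $\E[X]+o(n^{1/6})$ along a subsequence. This contradiction completes the proof. \qed

\section{Scaling limits for arbitrary weights}\label{sec:metric}

Let $u=u_n\ge0$ be any sequence, and write $\lambda_n$ for the corresponding $\lambda$. Let $\cQ_n$ have law $\P_{n,u}$. We equip it with the graph distance and with the law $\mu$ of a uniform endpoint of a uniform edge. We write $\cQ_n/s$ when distances are divided by $s$.

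The abbreviations GP and GHP stand for Gromov--Prokhorov and Gromov--Hausdorff--Prokhorov. GP convergence amounts to convergence of the distance matrices of independent samples \cite{GPW09}. The GHP space is complete and separable \cite{ADH13}.

Let $(\mathbf S,D)$ be the Brownian sphere with its usual distances multiplied by $(8/9)^{1/4}$. We shall use the theorem of Addario-Berry and Albenque \cite[Theorem 1.1]{ABA17}: a uniform simple quadrangulation with $k$ faces, with the uniform measure on vertices and distances divided by $(3k)^{1/4}$, converges to $\mathbf S$ for GHP.

A \emph{shape} is a rooted non-plane tree with $p$ labeled leaves, whose root has one child, and whose $k$ other internal vertices have $d_1,\dots,d_k\ge2$ children. It has $p+k$ edges, and $\sum_id_i=p+k-1$. For edge lengths of sum $L$, consider the density
\begin{equation}\label{eq:marg}
\frac{\prod_i(2d_i-5)!!}{2i\pi Z_\lambda}\int(s^2-\lambda^2)(s+\lambda)^{k-2p+2}e^{s^3/3-\lambda^2s-(s-\lambda)L}\,ds,
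\end{equation}
where $(-1)!!=1$ and the contour is $|\lambda|+\mathcal V$.

\begin{thm}\label{thm:metric}\leavevmode
\begin{enumerate}
\item If $\lambda_n\to+\infty$, then $\cQ_n/(m\sqrt{2n\gamma})$ converges in law for GHP to Aldous's Brownian tree, coded by twice a normalized excursion.
\item If $\lambda_n\to\lambda\in\R$, then $\cQ_n/(m/\nu)$ converges in law for GHP to a compact measured real tree $\mathbf T_\lambda$. This tree is the limit as $p\to\infty$ of the trees with law \eqref{eq:marg}, equipped with the uniform measure on their leaves.
\item Suppose that $\lambda_n\to-\infty$, and let $x_1,\dots,x_p$ be independent samples from $\mu$. There is a coupling in which, for all $i\ne j$,
\begin{equation}\label{eq:legs}
d(x_i,x_j)=(4n\gamma)^{1/4}D(U_i,U_j)+\frac mb(\mathcal E_i+\mathcal E_j)+o_\P(\sigma).
\end{equation}
Here the $U_i$ are independent uniform points of $\mathbf S$, and the $\mathcal E_i$ are independent standard exponentials, independent of $\mathbf S$ and the $U_i$.

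Moreover, $\cQ_n/(4n\gamma)^{1/4}$ converges to $\mathbf S$
\[
\text{for GP if and only if }n\gamma^5\to\infty,\qquad\text{for GHP if and only if }\frac{n\gamma^5}{\log^4n}\to\infty.
\]
If one of these two quantities stays bounded, then in the corresponding topology no rescaling has a limit whose measure is not a Dirac mass.
\end{enumerate}
\end{thm}

Every sequence has a subsequence in one of the three cases. For fixed $n$ the law $\P_{n,u}$ is continuous at $u=0$, so we may assume $u>0$. From now on constants may depend on $p$, and ``whp'' means with probability tending to one.

\subsection{Diameters and reduced trees}

By Theorem~\ref{thm:main}, a uniform edge $e$ satisfies
\begin{equation}\label{eq:tail}
\P_{N,u}(\hgt(e)>x)\le Ce^{-cx/\sigma_N}
\end{equation}
for all $N$ and $u$. We apply this to each $\cQ_a$, and with $u=0$ to each $B_a$. A union bound over nodes and edges shows that, whp, simultaneously for all nodes $a$,
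\begin{equation}\label{eq:diam}
\diam\cQ_a\le C\sigma_{N(a)}\log n,\qquad\diam B_a\le Cn^{1/4}\log n.
\end{equation}

Sample $p\ge2$ independent uniform edges $e_1,\dots,e_p$. Call the sample \emph{generic} if no $e_i$ equals or descends from another one. Pairs formed by a node and one of its ancestors (or itself) are counted by $\Lambda(1)^2M=M^3/E^2$. The derivative of this function is $O^*(u\alpha^{-3})$ on $\cW$, and $O(u)$ on the tail arc. By \eqref{eq:tr1} and Proposition~\ref{prop:Qn},
\begin{equation}\label{eq:generic}
\P(\text{the sample is not generic})=O\big(1/(n\alpha)\big)=o(1).
\end{equation}

A generic sample spans a shape $\tau$ in the block tree. Cutting at the branching blocks leaves one context for each edge $f$ of $\tau$. We let $x_f$ be the height of the marked leaf in this context. With $(\cdot)_d$ denoting a falling factorial, we have by \eqref{eq:Lambda}
\begin{equation}\label{eq:Ftau}
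\E\Big[\mathbf 1_\tau\prod_ft_f^{x_f}\Big]=\frac{[g^n]F_\tau}{(2n)^puQ_n},\qquad F_\tau=M^p\prod_f\Lambda(t_f)\prod_{i=1}^k\Psi_{d_i},
\end{equation}
where
\[
\Psi_d=uM^{-d}\Theta_d,\qquad\Theta_d=\sum_j(2j)_dQ_j^{\rm sim}z^j.
\]
Now $2z\partial_z=\frac{2y(3-y)}{3(1-y)}\partial_y$. Hence $\Theta_2=\frac{4y(3-y)^2}{27(1-y)}$, and $\Theta_{d+1}=(2z\partial_z-d)\Theta_d$. By induction,
\begin{equation}\label{eq:Theta}
\Theta_d=yR_d(y)(1-y)^{3-2d},\qquad R_d(1)=\tfrac13\big(\tfrac43\big)^d(2d-5)!!,
\end{equation}
with $R_d$ a polynomial. Put $\psi_d=u\ys R_d(\ys)\Ms^{-d}$.

Take $t_f=e^{-s_f}$ with $0\le s_f=O(1/\sigma)$. The denominators $A(t_f,y)$ do not vanish on $\Sigma$, by Lemma~\ref{lem:A}. They are bounded away from $0$ on the disk $|y|\le R$, by \eqref{eq:A} and the lower bound on $|E|$. The negative powers of $M$ cancel in $F_\tau$. So $F_\tau$ is analytic on $\mathcal D$, and it is $O((u\ys)^k)$ on the tail arc. By \eqref{eq:tr2}, \eqref{eq:gexp} and \eqref{eq:Aapprox},
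\begin{equation}\label{eq:multi}
\gs^n[g^n]F_\tau=\frac{\Ms^p\prod_i\psi_{d_i}}{2i\pi n}\int_{\cW}(1-y)^{k-2p+2}\prod_f\frac2{b+v+ms_f}\,\Phi'(v)e^\Phi\,dv+o(\Omega_\tau).
\end{equation}
Here $\Omega_\tau=n^{-1}(u\ys)^k\delta^{2(k-2p+2)}\alpha^{-p-k}$, and the main term is $O(\Omega_\tau)$. Dividing by $(2n)^puQ_n\gs^n$ and using $n\eta\alpha\delta^2\asymp1$, we obtain
\begin{equation}\label{eq:shape}
\P(\tau)=O\Big((\eta/\delta^2)^{p-1-k}(\eta/\alpha)^{k-1}\Big).
\end{equation}

\begin{prop}\label{prop:reduced}\leavevmode
\begin{enumerate}
\item If $\lambda_n\to+\infty$, the shape is binary whp. In units of $m\sqrt{2n\gamma}$, the lengths have the limiting density $Le^{-L^2/2}$ on each binary shape.
\item If $\lambda_n\to\lambda$, the shape and the lengths in units of $m/\nu$ converge to the law \eqref{eq:marg}.
\item If $\lambda_n\to-\infty$, the shape is a star (that is, $k=1$) with probability $1-O(\eta/\alpha)$. Its lengths can be coupled with independent exponentials of mean $m/b$, up to $o_\P(\sigma)$. The central block has $(\frac43+o_\P(1))n\gamma$ faces.
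\end{enumerate}
\end{prop}

\begin{proof}
1. Here $\eta/\delta^2\to0$, so \eqref{eq:shape} leaves only $k=p-1$. Also $1-y\sim1-\ys$ at fixed $w$. In units of $m\sqrt{n\gamma}$, the Laplace transform \eqref{eq:Ftau} is, up to $o(1)$, a bounded multiple of
\[
\frac1{2i\pi}\int_{\mathcal V}we^{w^2}\prod_f(w+s_f)^{-1}\,dw.
\]
The multiple is the same for all binary shapes. This integral is the Laplace transform of $Le^{-L^2/4}/(4\sqrt\pi)$. By \eqref{eq:generic} the total mass tends to $1$, which fixes the multiple.

2. Use the substitution \eqref{eq:subst}, for which $1-y\sim\nu(s+\lambda)$. Since $\Ms\to8/5$ and $\psi_d\to\frac35(\frac56)^d(2d-5)!!$, we have
\[
2^{p+k}\Ms^p\prod_i\psi_{d_i}\to\frac65\Big(\frac83\Big)^p\prod_i(2d_i-5)!!.
\]
The total power of $\nu$ in \eqref{eq:multi} is $\nu^{2-3p}$, and $\frac83\nu^{-3}=2n$. Proposition~\ref{prop:Qn} gives $uQ_n\gs^n\sim\frac85n^{-2}Z$. The quotient \eqref{eq:Ftau} thus converges to the Laplace transform of \eqref{eq:marg}.

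3. Here $\eta/\alpha\to0$. The first claim follows from \eqref{eq:generic} and \eqref{eq:shape}. In \eqref{eq:multi} we may neglect $v$ compared with $b$, and replace $\Phi$ by $n\gamma v^2$. The remaining integral is computed from
\[
\frac1{2i\pi}\int_{\mathcal V}w^{4-2d}e^{w^2}dw=\frac1{2\Gamma(d-3/2)}\ne0.
\]
The Laplace transform of the lengths is therefore $\prod_f(1+ms_f/b)^{-1}+o(1)$.

The same computation applies to $I_j(n)=[g^n]M^p\Lambda(1)^{p+1}\Psi_{p+j}$ for $j=0,1,2$. With $d=p+j$, it gives
\[
\gs^nI_j(n)\sim\Ms^p\Big(\frac2b\Big)^{p+1}\psi_d\,\frac{\gamma\,(n\gamma)^{d-5/2}}{\Gamma(d-3/2)}.
\]
Since $\psi_{d+1}/\psi_d=4(2d-3)/(3\Ms)$, we deduce
\begin{equation}\label{eq:Ij}
I_0(n)\sim(2n)^puQ_n,\qquad I_j(n)\sim(nb/\Ms)^jI_0(n).
\end{equation}
Replacing $\Psi_p$ by $M^j\Psi_{p+j}$ computes the $j$-th factorial moment of the number of unmarked edges of the central block. This moment is therefore equivalent to $(nb)^j$ for $j=1,2$. By Chebyshev's inequality, the block has $(1+o_\P(1))nb$ edges, hence half as many faces.
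\end{proof}

\subsection{The tree regimes}

We prove parts 1 and 2 of Theorem~\ref{thm:metric}. Here $\sigma\ge cn^{1/3}$. By \eqref{eq:diam}, the largest block diameter $\Delta$ satisfies $\Delta\log n=o_\P(\sigma)$. Also $\sigma_N\le C(N/n)^{1/3}\sigma$ for $N\le n$.

\paragraph{Small subtrees are short.}
Fix $\epsilon\in(0,1/2)$ and put $N_j=2^{-j}\epsilon n$. Let $\mathcal L_j$ be the set of nodes $a$ with $N_j/2<N(a)\le N_j$ that have no strict ancestor with this property. There are at most $2n/N_j$ of them.

For $a\in\mathcal L_j$, the nodes $a'$ equal to or descending from $a$ with $N(a')>N_j/2$ form a path. Let $a^*$ be its last node. More than half of the edges of $\cQ_a$ descend from $a^*$. By \eqref{eq:tail} and Markov's inequality, for $C_1$ large, the event
\[
\hgt(a^*)-\hgt(a)>C_1(N_j/n)^{1/3}\sigma\log(n/N_j)
\]
has conditional probability at most $C(N_j/n)^2$. With probability $1-O(\epsilon)$, it fails for all $j$ and all $a\in\mathcal L_j$.

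Any descending path that starts at a node with $N\le\epsilon n$ splits into pieces of such paths, at most one for each $j$, and $O(\log n)$ single steps. Each single step increases the height by at most $\Delta$. So, with probability $1-O(\epsilon)-o(1)$,
\begin{equation}\label{eq:short}
\diam\cQ_a\le C\epsilon^{1/3}\log(1/\epsilon)\,\sigma\qquad\text{whenever }N(a)\le\epsilon n.
\end{equation}

\paragraph{Approximation by reduced trees.}
Let $R^{(n)}_p$ be the real tree with shape $\tau$ and lengths $x_f$, with the uniform measure on its leaves. Let $V_p$ be the set of vertices $a^-$, where $a$ runs over the $e_i$ and their ancestors. We equip $V_p$ with the empirical measure of the $e_i^-$. By \eqref{eq:geom}, the GHP distance between $V_p$ and $R_p^{(n)}$ is $O(\Delta)$.

The nodes with $N(a)>\epsilon n$ form a subtree with at most $1/\epsilon$ leaves. With probability at least $1-\epsilon^{-1}(1-\epsilon)^p$, each of them is an ancestor of some $e_i$. On this event and \eqref{eq:short}, every vertex lies within distance $C\epsilon^{1/3}\log(1/\epsilon)\sigma+\Delta$ of $V_p$.

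By Proposition~\ref{prop:reduced}, it follows that the covering numbers of $\cQ_n/\sigma$ at any fixed radius are tight. Hence the empirical measure approaches $\mu$ in Prokhorov distance as $p\to\infty$, uniformly in large $n$. We have shown that, for every $\epsilon'>0$,
\[
\lim_{p\to\infty}\limsup_{n\to\infty}\P\big(d_{\rm GHP}(\cQ_n/\sigma,R_p^{(n)}/\sigma)>\epsilon'\big)=0.
\]
For each $p$, the rescaled tree $R_p^{(n)}$ converges in law to a tree $R_p$. The laws of the $R_p$ thus form a Cauchy sequence, and the rescaled $\cQ_n$ converges to their limit, which is a compact real tree. In case 1, the density $Le^{-L^2/2}$ is that of the subtrees spanned by uniform points of the Brownian tree \cite{Ald93}. This identifies the limit.

\subsection{The sphere regimes}

We prove part 3 of Theorem~\ref{thm:metric}. Now $\lambda_n\to-\infty$ and $\sigma\asymp1/\gamma+(n\gamma)^{1/4}$.

\paragraph{Distance matrices.}
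Condition on the shape being a star, on its lengths, and on the number $k$ of faces of its central block $B$. Then $B$ is a uniform simple quadrangulation, and the sample descends from $p$ uniform distinct edges of $B$.

These edges can be compared with uniform vertices. Any $j$ edges of a simple bipartite planar graph touch at least $j/2$ vertices. By Hall's theorem, we can assign to each of the $2k$ edges one of its endpoints, using each of the $k+2$ vertices at most twice. The vertex assigned to a uniform edge is then uniform up to $O(1/k)$ in total variation.

Since $3k=(4+o_\P(1))n\gamma$, formula \eqref{eq:legs} follows from \eqref{eq:geom}, Proposition~\ref{prop:reduced} and the theorem of \cite{ABA17}. If $n\gamma^5\to\infty$, the exponential terms are negligible, and we get GP convergence to $\mathbf S$.

Suppose instead that $n\gamma^5$ is bounded along a subsequence. By \eqref{eq:legs}, only scales comparable to $\sigma$ can give a limit whose measure is not a Dirac mass. At such a scale, any limiting distance matrix satisfies $\inf_{j\ge2}d(x_1,x_j)\ge c\,\mathcal E_1>0$. This is impossible for independent samples from a separable space. So there is no GP limit, and a fortiori no GHP limit.

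\paragraph{GHP convergence above the threshold.}
Assume that $n\gamma^5/\log^4n\to\infty$. Then $\epsilon:=(\eta/\alpha)^{1/4}=O(n^{-1/20})$. Let $o$ be the deepest node with $N(o)>n/2$.

Suppose that a child of $o$ has $N\ge\epsilon n$, or that $n-N(o)\ge\epsilon n$. Then three uniform edges fail to form a star with conditional probability at least $c\epsilon^2$: it suffices that two of them fall inside the relevant subtree and the third outside. By Proposition~\ref{prop:reduced}, the probability of failure is $O(\epsilon^4)$. So whp neither event occurs, and consequently $B=B_o$ whp.

By \eqref{eq:diam}, the subquadrangulations carried by the children of $o$ have diameter at most $C\sigma_{\lceil\epsilon n\rceil}\log n$ whp.

Next, erase the strict descendants of $o$. Given $\cQ_o$, what remains is a context with $j=n-N(o)\le\epsilon n$ faces, chosen proportionally to its weight. A block tree with $j\ge1$ faces has between $j$ and $2j$ leaves. So the remaining quadrangulation has density at most $2$ with respect to $\P_{j,u}$. By \eqref{eq:tail} and a union bound, its diameter obeys the same estimate whp.

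The Hausdorff distance between $\cQ_n$ and $B$ is therefore, whp, at most
\[
C\big(1/\gamma+(\epsilon n\gamma)^{1/4}\big)\log n=o\big((n\gamma)^{1/4}\big).
\]
In particular, the rescaled covering numbers are tight. The measure $\mu$ and the uniform measure on $B$ are then uniformly approximated by their empirical measures on $p$ points. We have just coupled these points within distance $o_\P(\sigma)$ of each other. GHP convergence follows from that of $B$.

\paragraph{Failure below the threshold.}
It remains to treat the case where $n\gamma^5\to\infty$ and $n\gamma^5\le C\log^4n$. Then $\gamma=n^{-1/5+o(1)}$, and $H:=\frac m{20b}\log n\ge c\sigma$.

Let $\mathcal C$ be the class of quadrangulations with $N\in[\gamma^{-4},2\gamma^{-4}]$ faces that have an edge at root distance greater than $H$. For such $N$, the parameter $\lambda$ is negative and $|\lambda|\asymp\gamma^{-1/3}$. By \eqref{eq:flambda}, $f_\lambda(\xi)\asymp\lambda^2\xi e^{-2|\lambda|\xi}$ for $0<\xi\le1$. In size $N$, the variable $X$ thus exceeds $H$ with probability at least $cn^{-1/20}$. Theorem~\ref{thm:main} and $K^{(N)}\sim2NQ_N$ give
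\[
\P_{N,u}(\mathcal C)\ge cn^{-1/20}-CN^{-1/6}\ge c'n^{-1/20}.
\]
Put $W_N=uQ_N\P_{N,u}(\mathcal C)$. By Proposition~\ref{prop:Qn}, $Q_N\gs^N\asymp(N\gamma)^{-5/2}$. Hence
\[
W:=\sum_NW_N\gs^N\ge cn^{-1/20}\gamma^{7/2},\qquad nbW\ge n^{1/20+o(1)}\to\infty.
\]

Take $p=2$. Let $J$ be the number of unmarked edges of the central block that carry an element of $\mathcal C$, with $J=0$ if the sample is not generic. For $j=1,2$,
\[
\E[(J)_j]=\sum_{N_1,\dots,N_j}W_{N_1}\cdots W_{N_j}\,\frac{I_j(n-N_1-\dots-N_j)}{(2n)^2uQ_n}\sim\Big(\frac{nbW}{\Ms}\Big)^j.
\]
Here we used \eqref{eq:Ij}, together with $\gs^{n'}I_j(n')\sim\gs^nI_j(n)$ for $n'\sim n$, which applies because $\gamma^{-4}=o(n)$. By Chebyshev's inequality, $J\to\infty$ in probability.

By \eqref{eq:geom}, the map contains $J$ vertices at mutual distances at least $2H-O(1)\ge c\sigma$. So $\cQ_n/\sigma$ is not tight for GHP, and other scales are excluded by \eqref{eq:legs} as before. This completes the proof of Theorem~\ref{thm:metric}. \qed

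\section{Conclusion, discussion}\label{sec:conc}

\paragraph{Fixed weights.}
For constant $u$, cases 1, 2 and 5 of Corollary~\ref{cor:five} give back \cite[Proposition 4.1]{BGM26}. The three scale factors found there are $m\sqrt{2\gamma}$, $m(3/4)^{1/3}$ and $(4\gamma)^{1/4}$. Theorem~\ref{thm:metric} likewise gives back the three scaling limits of \cite{FS24} for quadrangulations. In particular, $\mathbf T_0$ is a multiple of the $3/2$-stable tree.

\paragraph{The first window.}
Let $\psi_\lambda(\theta)=\frac13(2\theta)^{3/2}-2\lambda\theta$. At $\theta=(s+\lambda)^2/2$ we have $\psi_\lambda'=s-\lambda$, and $|\psi_\lambda^{(d)}|=(2d-5)!!\,(s+\lambda)^{3-2d}$ for $d\ge2$. So \eqref{eq:marg} has the form of the marginals in \cite[Chapter 3]{DLG02}. This suggests viewing $\mathbf T_\lambda$ as the L\'evy tree of a stable process with a drift, conditioned to have unit mass. We have not used or proved this identification.

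\paragraph{The second window.}
A giant block appears as soon as $9/5-u\gg n^{-1/3}$. Its distances are of order $(n\gamma)^{1/4}$. A typical edge is separated from it by a chain of small blocks of length of order $1/\gamma$, and the longest chains are longer by a factor $\log n$. Comparing these lengths explains both thresholds in Theorem~\ref{thm:metric}: the giant block dominates typical distances only when $n\gamma^5\gg1$, and it dominates all distances only when $n\gamma^5\gg\log^4n$.

\begin{thebibliography}{BFSS01}

\bibitem[AB19]{AB19} L.~Addario-Berry. A probabilistic approach to block sizes in random maps. \emph{ALEA} 16 (2019), 1--13.

\bibitem[ABA17]{ABA17} L.~Addario-Berry and M.~Albenque. The scaling limit of random simple triangulations and random simple quadrangulations. \emph{Ann. Probab.} 45 (2017), 2767--2825.

\bibitem[ABW17]{ABW17} L.~Addario-Berry and Y.~Wen. Joint convergence of random quadrangulations and their cores. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017).

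\bibitem[ADH13]{ADH13} R.~Abraham, J.-F.~Delmas and P.~Hoscheit. A note on the Gromov--Hausdorff--Prokhorov distance between (locally) compact metric measure spaces. \emph{Electron. J. Probab.} 18 (2013).

\bibitem[Ald93]{Ald93} D.~Aldous. The continuum random tree III. \emph{Ann. Probab.} 21 (1993), 248--289.

\bibitem[BDG03]{BDG03} J.~Bouttier, P.~Di~Francesco and E.~Guitter. Geodesic distance in planar graphs. \emph{Nuclear Phys. B} 663 (2003), 535--567.

\bibitem[BFSS01]{BFSS01} C.~Banderier, P.~Flajolet, G.~Schaeffer and M.~Soria. Random maps, coalescing saddles, singularity analysis, and Airy phenomena. \emph{Random Structures Algorithms} 19 (2001), 194--246.

\bibitem[BG10]{BG10} J.~Bouttier and E.~Guitter. Distance statistics in quadrangulations with no multiple edges and the geometry of minbus. arXiv:1002.2552.

\bibitem[BGM26]{BGM26} J.~Bouttier, E.~Guitter and H.~Manet. Distance statistics of block-weighted planar quadrangulations. arXiv:2609.06234.

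\bibitem[DG25]{DG25} B.~Duplantier and E.~Guitter. Liouville quantum duality and random planar maps. arXiv:2507.12203.

\bibitem[DG26]{DG26} B.~Duplantier and E.~Guitter. Liouville quantum duality and random planar maps II. arXiv:2604.24180.

\bibitem[DLG02]{DLG02} T.~Duquesne and J.-F.~Le~Gall. Random trees, L\'evy processes and spatial branching processes. \emph{Ast\'erisque} 281 (2002).

\bibitem[ET20]{ET20} G.~Elek and G.~Tardos. Convergence and limits of finite trees. arXiv:2001.00905.

\bibitem[FS24]{FS24} W.~Fleurat and Z.~Salvy. A phase transition in block-weighted random maps. \emph{Electron. J. Probab.} 29 (2024), article 34.

\bibitem[GPW09]{GPW09} A.~Greven, P.~Pfaffelhuber and A.~Winter. Convergence in distribution of random metric measure spaces ($\Lambda$-coalescent measure trees). \emph{Probab. Theory Related Fields} 145 (2009), 285--322.

\bibitem[Jan20]{Jan20} S.~Janson. Tree limits and limits of random trees. arXiv:2005.13832.

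\bibitem[KM21]{KM21} I.~Kortchemski and C.~Marzouk. Large deviation local limit theorems and limits of biconditioned trees and maps. arXiv:2101.01682.

\bibitem[KM24]{KM24} I.~Kortchemski and C.~Marzouk. Random L\'evy looptrees and L\'evy maps. arXiv:2402.04098.

\bibitem[Stu20]{Stu20} B.~Stufler. Limits of random tree-like discrete structures. \emph{Probab. Surv.} 17 (2020), 318--477.

\bibitem[Stu26]{Stu26} B.~Stufler. Non-bijective scaling limits and phase transitions of planar maps. arXiv:2608.21063.

\end{thebibliography}

\end{document}
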